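# On Uniform Limit Theorems in Generalized Urn Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frequencies in a generalized urn model are independent random variables conditioned on their total. We show that for a decomposable statistic, that is, a sum of functions of these frequencies, the conditioning can be removed whatever the functions are. The statistic is uniformly close in distribution to the corresponding sum of independent variables minus a multiple of the total. No moment, smoothness or arithmetic condition is placed on the functions. In the classical schemes with $N$ comparable cells the error is of order $N^{-1/3}$, up to a logarithmic factor. A Hermite expansion lowers it to $N^{-1/2+\varepsilon}$, and the approximation has a vanishing relative error for tail probabilities down to $\exp\{-o(\sqrt N/\log N)\}$. The exponents in our bounds are optimal. Applications are given to the chi-square statistic, the sample sum and the Dixon statistic.

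## 1. Introduction.

Random allocation schemes underlie goodness-of-fit tests, survey sampling and many problems of combinatorics; see Kolchin et al. (1978). Most of them share one representation. Let $\xi_1,\dots,\xi_N$ be independent non-negative integer random variables (r.v.s) with sum $\zeta_N$, and let $P\{\zeta_N=n\}>0$. A *generalized urn model* (GUM) is a vector of frequencies with law

$$\mathcal L(\eta_1,\dots,\eta_N)=\mathcal L(\xi_1,\dots,\xi_N\mid \zeta_N=n). \tag{1.1}$$

A *decomposable statistic* (DS) is a sum

$$R_N=\sum_{m=1}^N f_m(\eta_m). \tag{1.2}$$

The kernels $f_m$ may be random; they are then independent of each other and of the $\xi_m$. Three models are standard.

**A. Sampling with replacement.** The $\xi_m$ are $Poi(np_m)$, and $\eta$ is multinomial with cell probabilities $p_m$.

**B. Sampling without replacement.** The $\xi_m$ are $Bi(\omega_m,\upsilon)$, and $\eta$ is multivariate hypergeometric.

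**C. The Pólya–Eggenberger model.** The $\xi_m$ are negative binomial $NB(d_m,\upsilon)$.

The limit theory of a DS rests on comparing it with the sum of independent r.v.s

$$S_N(\gamma)=\sum_{m=1}^N f_m(\xi_m)-\gamma(\zeta_N-n). \tag{1.3}$$

Le Cam (1958), Holst (1979) and Kudlaev (1998) find the limit of $R_N$ when the pair $(\sum f_m(\xi_m),\zeta_N)$ has a joint limit law after norming. Hájek (1960) makes the comparison for the sample sum on the scale of its standard deviation. Morris (1975) and Janson (2001) prove normal limits under moment conditions. Berry–Esseen bounds and Edgeworth expansions are given by Mirakhmedov, Jammalamadaka and Mohamed (2014), the starting point of this paper; see also Klein et al. (2019).

Large deviations require more of the kernels. For the chi-square statistic, which has no exponential moment, the zone in Mirakhmedov (2022) is $o(N^{1/6})$ standard deviations. Klein et al. (2015) give logarithmic estimates further out.

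All of these results assume something about the kernels. We show that the comparison with (1.3) needs no such assumption, provided $\gamma$ is chosen by a robust regression rather than by least squares. There are three main results.

(i) A bound for the Kolmogorov distance between $R_N$ and $S_N(\gamma)$ that depends on the urn model alone. It reduces the convergence in law of an arbitrary DS to the classical theory of independent summands.

(ii) An expansion with any number of terms, again uniform over all kernels.

(iii) A bound for the relative error in the tails, with no Cramér condition.

We also prove matching lower bounds within the family (1.3). The errors are never smaller than order $N^{-1/2}$, so these results do not replace the finer expansions available for special kernels.

Result (i) is the analogue for urn models of the uniform limit theorem of Kolmogorov (1956). It contains the version of that theorem due to Le Cam (1965), whose rate $n^{-1/3}$ was shown to be exact by Ibragimov and Presman (1973). Expansions in that setting were studied by Čekanavičius (1997). From this line of work we borrow the splitting of each summand into a central and an exceptional part. The small effect of conditioning on the exceptional parts is in the spirit of Diaconis and Freedman (1988).

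Section 2 defines $\gamma$ and states the basic local estimate. The main results are in Section 3 and the applications in Section 4. Proofs are collected in the Appendix. All parameters, including the kernels, may depend on $n$ and $N$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on the numbers $\alpha$ and $r$ introduced below.

## 2. The regression coefficient and a local estimate for the joint distribution.

Put

$$B^2=\sum_m \operatorname{Var}\xi_m,\quad X_m=\frac{\xi_m-E\xi_m}{B},\quad Z=\sum_m X_m,\quad x_N=\frac{n-E\zeta_N}{B},\quad Y_m=f_m(\xi_m),$$

$$L_r(\delta)=E\Big(\sum_m X_m^2\,I\{|X_m|>\delta\}\Big)^{r/2}.$$

Thus $L_2$ is the Lindeberg fraction of the $\xi_m$. We write $\varphi_v$ for the centred normal density with variance $v$, and $\varphi=\varphi_1$.

Let $0<\alpha\le1$ and $1\le M\le B^2$. The model is *$(\alpha,M)$-regular* if

$$\sum_m\big(1-|Ee^{i\tau X_m}|^2\big)\ge\alpha\min(\tau^2,M)\quad\text{for }|\tau|\le\pi B, \tag{2.1}$$

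$$\max_xP\{X_m=x\}\le \frac{e^{\sqrt M}}{\alpha B}\quad\text{for at least }\alpha M\text{ indices }m. \tag{2.2}$$

Condition (2.1) is a form of aperiodicity, and $M$ is the effective number of cells. If the $\xi_m$ have a fixed common law with span one and finite variance, both conditions hold with $M=B^2$ and a fixed $\alpha$. Models A–C are checked in Section 4. Some condition of this kind is needed: if $\xi_1$ is Bernoulli and the other $\xi_m$ are even, then conditioning makes $\eta_1$ constant.

**From now on the model is $(\alpha,M)$-regular, $|x_N|\le1/\alpha$, and $\delta>0$ is any number with $\alpha/M\le\delta^2\le1$.**

Fix $\nu\ge1$ and put

$$\rho^2=\nu\delta^2+L_2(\delta).$$

A star denotes the difference between a random vector and an independent copy of it. For $T\ge0$ let

$$D(\gamma,T)=\sum_m E\min\big\{1,\ (Y_m^*-\gamma\xi_m^*)^2/T^2\big\},$$

where $u/0$ means $0$ if $u=0$ and $\infty$ otherwise. Given $T\ge0$ and reals $\gamma_0,a_1,\dots,a_N$, set

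$$W_m=(Y_m-\gamma_0\xi_m-a_m)/T,\qquad J_m=I\{|X_m|>\delta\ \text{ or }\ |W_m|>1\}.$$

Call cell $m$ *exceptional* if $J_m=1$. Let $X_m'=X_m-E(X_m\mid J_m=0)$ when $J_m=0$, and $X_m'=0$ otherwise. Define $W_m'$ in the same way.

We say that $\gamma$ is *$\nu$-admissible* if $T,\gamma_0,a_m$ can be chosen so that

$$\sum_mE\min(1,W_m^2)\le4\nu \tag{2.3}$$

and either $T=0$ and $\gamma=\gamma_0$, or $T>0$ and

$$D(\gamma,T)\ge\nu,\qquad\Big|\sum_mEX_m'(W_m'-bX_m')\Big|\le\frac12,\quad\text{where } b=\frac{B(\gamma-\gamma_0)}T. \tag{2.4}$$

When the $Y_m$ have fourth moments we also use the classical quantities

$$\gamma_N=B^{-2}\sum_m\operatorname{cov}(Y_m,\xi_m),\qquad g_m=Y_m-EY_m-\gamma_N(\xi_m-E\xi_m),$$

$$\sigma_N^2=\sum_mEg_m^2,\qquad\beta_4=\sigma_N^{-4}\sum_mEg_m^4\quad(\sigma_N>0).$$

**Proposition 2.1.** Let $\rho\le c$.

(i) For arbitrary kernels a $\nu$-admissible $\gamma$ exists.

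(ii) If $\beta_4+L_2(\delta)\le\delta^2/16$ and $\nu\le\delta^{-4/3}$, then $\gamma_N$ is $\nu$-admissible.

The construction in (i) has two steps. First $\gamma_0$ is chosen to make a robust scale of the residuals small, as in the generalized S-estimators of Croux et al. (1994). It is then corrected by least squares on the non-exceptional cells.

Let $\mathcal F$ be generated by all the $J_m$ and by the pairs $(\xi_m,Y_m)$ of the exceptional cells. Put

$$Z^\circ=E(Z\mid\mathcal F),\qquad v=\operatorname{Var}(Z\mid\mathcal F).$$

**Proposition 2.2.** Let $\rho\le c$, let $\gamma$ be $\nu$-admissible and write $S=S_N(\gamma)$. There is an event $G\in\mathcal F$, on which $|Z^\circ|\le1$ and $1/2\le v\le2$, with the following properties. For all $z\in x_N+B^{-1}\mathbb Z$ and $y\in[-\infty,\infty)$, with $p=P\{S>y\}$,

$$\begin{aligned}&\big|BP\{Z=z,S>y,G\}-E[\varphi_v(z-Z^\circ);S>y,G]\big|\\&\qquad\le Ce^{-|z|}\Big(\delta p+p\sqrt{\frac{\log(e/p)}{\nu}}+e^{-c\nu}+e^{-c/\rho^2}\Big),\end{aligned} \tag{2.5}$$

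$$P(G^c)+BP\{Z=z,G^c\}\le CP\{|Z^\circ|>1\}+Ce^{-c/(\rho^2+\delta)}. \tag{2.6}$$

If $T=0$, the right side of (2.5) can be replaced by $Ce^{-|z|}\delta p$.

## 3. Main results.

**Theorem 3.1.** Let $\varepsilon=\delta^{2/3}+L_2(\delta)$. For arbitrary kernels there is a $\gamma$ such that

$$\sup_y\big|P\{R_N\le y\}-P\{S_N(\gamma)\le y\}\big|\le C\big(\varepsilon+|x_N|\sqrt\varepsilon\big). \tag{3.1}$$

If $\varepsilon\le c$, every $\delta^{-4/3}$-admissible $\gamma$ has this property.

**Corollary 3.1.** Let $\alpha$ be fixed, let $M\to\infty$, and let the $\xi_m$ satisfy Lindeberg's condition. Then $\delta$ can be chosen so that the left side of (3.1) tends to zero uniformly over all kernels. Hence, under any centring and norming, $R_N$ converges in law if and only if $S_N(\gamma)$ does, and the limits coincide.

The classical criteria for sums of independent r.v.s, applied to $Y_m-\gamma\xi_m$, thus become necessary and sufficient conditions for a DS.

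**Corollary 3.2.** If the pairs $(\xi_m,Y_m)$ are identically distributed and $x_N=0$, then $R_N$ is within Kolmogorov distance $C\varepsilon$ of an infinitely divisible law.

Indeed, any sum of $N$ i.i.d. r.v.s is within $CN^{-1/3}$ of such a law (Le Cam (1965)). Moreover $N^{-1/3}\le C\varepsilon$, since $1\le N\delta^2+L_2(\delta)$.

For the expansion, let $H_j$ be the Hermite polynomials orthogonal with weight $\varphi$. For an integer $r\ge2$ put

$$K_r(z)=\sum_{j=0}^{r-1}\frac{H_j(x_N)H_j(z)}{j!},\qquad \mathbb W^{(r)}(y;\gamma)=\frac{E[K_r(Z);S_N(\gamma)\le y]}{EK_r(Z)},$$

$$\Delta^{(r)}(\gamma)=\sup_y\big|P\{R_N\le y\}-\mathbb W^{(r)}(y;\gamma)\big|.$$

The function $\mathbb W^{(r)}$ involves no conditioning. If $x_N=0$, then $K_2=1$ and $K_4(z)=(3-z^2)/2$; in particular $\Delta^{(2)}(\gamma)$ is then the left side of (3.1).

**Theorem 3.2.** Let $\varepsilon_r=\delta^{r/(r+1)}+L_r(\delta)\le c$ and $\nu=\delta^{-2r/(r+1)}$. Then $EK_r(Z)\ge1/2$, and for arbitrary kernels and every $\nu$-admissible $\gamma$,

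$$\Delta^{(r)}(\gamma)\le C\varepsilon_r .$$

**Theorem 3.3.** Let $x_N=0$ and

$$\sum_mE\big[X_m^2e^{|X_m|/\delta};|X_m|>\delta\big]\le\delta. \tag{3.2}$$

Let $1\le\ell\le c/\delta$ and $\nu=\delta^{-4/3}\ell^{-1/3}$. For arbitrary kernels, every $\nu$-admissible $\gamma$ and all $y$,

$$\big|P\{R_N>y\}-P\{S_N(\gamma)>y\}\big|\le C(\delta\ell)^{2/3}\big(P\{S_N(\gamma)>y\}+e^{-\ell}\big). \tag{3.3}$$

The same holds for the lower tails.

Thus every tail probability exceeding $e^{-\ell}$ is reproduced with relative error $O((\delta\ell)^{2/3})$. In general $\gamma$ depends on $\ell$; under Proposition 2.1(ii) it can be taken equal to $\gamma_N$.

**Theorem 3.4.** (i) Fix $\alpha$, an even $r$ and $K>1$. Consider a sequence of models with $x_N=0$, $\delta\to0$,

$$L_r(\delta)\le\delta\quad\text{and}\quad\sum_mP\{|X_m|>\delta/K\}\ge2\delta^{-2r/(r+1)}. \tag{3.4}$$

There are non-random kernels with values in $\{-1,0,1\}$ for which

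$$\liminf\ \delta^{-r/(r+1)}\inf_\gamma\Delta^{(r)}(\gamma)>0 .$$

(ii) Let the $\xi_m$ be $Bi(1,1/2)$, $n=N/2$ and $\delta=1/B$. For $C\le\ell\le c/\delta$ there are kernels for which (3.3) fails for every $\gamma$ once its constant is replaced by a small enough absolute constant.

## 4. Applications

In models A–C we choose the parameters so that $x_N=0$, and in model C we assume $d_m\ge1$. Put

$$\bar\sigma^2=\max\{1,\max_m\operatorname{Var}\xi_m\},\qquad M=B^2/\bar\sigma^2,\qquad\delta_M=16M^{-1/2}\log M .$$

We assume that $M$ is large and that $\min(N,B)\le e^{\sqrt M}$. The second condition is automatic when the variances are bounded or comparable with one another.

**Theorem 4.1.** Models A–C are $(1/5,M)$-regular. For arbitrary kernels,

$$\inf_\gamma\Delta^{(r)}(\gamma)\le C\Big(\frac{\log M}{\sqrt M}\Big)^{r/(r+1)},$$

and Theorem 3.3 applies with $\delta=\delta_M$. If $\beta_4<\infty$, then (3.3) holds with $\gamma=\gamma_N$, $\delta=\delta_M+5\sqrt{\beta_4}$ and any $1\le\ell\le c/\delta$.

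Below, $\bar\Delta^{(r)}$ is the supremum of $\inf_\gamma\Delta^{(r)}(\gamma)$ over all kernels, and $r$ is even.

**4.1. Example A.** Here $M=\min(n,1/\max_mp_m)$. In the next two corollaries the constants also depend on a fixed compact set $\mathcal K\subset(0,\infty)$.

**Corollary 4.1.** If $p_m=1/N$ and $n/N\in\mathcal K$, then

$$\bar\Delta^{(r)}\asymp\Big(\frac{\log N}{\sqrt N\,\log\log N}\Big)^{r/(r+1)}.$$

For Pearson's statistic $\chi^2_N=\sum(\eta_m-np_m)^2/(np_m)$ one has

$$g_m=\frac{(\xi_m-np_m)^2}{np_m}-1-\frac Nn(\xi_m-np_m),\qquad\sigma_N^2=2N+\sum_m\Big(\frac1{np_m}-\frac Nn\Big).$$

**Corollary 4.2.** If all $np_m\in\mathcal K$, then for $1\le u\le c\sqrt N/\log^4N$,

$$P\{\chi_N^2>N+u\sigma_N\}=P\Big\{\sum_mg_m>u\sigma_N\Big\}\Big(1+O\Big(\big(u\log^4N/\sqrt N\big)^{1/3}\Big)\Big).$$

Up to logarithms, this covers the whole zone $u=o(\sqrt N)$.

**Remark 4.1.** Take $N=n^2$, $p_m=1/N$ and $\delta=2/\sqrt n$, so that $L_2(\delta)=O(n^{-2})$. Let $f_m(j)$ be a sum of $j$ independent r.v.s with an arbitrary law $F$. Then $R_N$ has law $F^{*n}$ and $S_N(\gamma)$ has a shifted compound Poisson law. Theorem 3.1 becomes Le Cam's bound $Cn^{-1/3}$.

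**4.2. Example B.** Let $\omega_m=1$ and let $y_1,\dots,y_N$ be any real population. We allow $\xi_m\sim Bi(1,\upsilon_m)$ with $\sum\upsilon_m=n$, which is rejective sampling. Then $B^2=\sum\upsilon_m(1-\upsilon_m)$; for simple random sampling $B^2=n(1-n/N)$. The sample sum is $R_N=\sum y_m\eta_m$, and

$$S_N(\gamma)=n\gamma+\sum_m(y_m-\gamma)\xi_m .$$

**Corollary 4.3.** For every population there is a $\gamma$ such that

$$\sup_y\big|P\{R_N\le y\}-P\{S_N(\gamma)\le y\}\big|\le CB^{-2/3}.$$

More generally, $\bar\Delta^{(r)}\asymp B^{-r/(r+1)}$, and Theorem 3.3 applies with $\delta=1/B$.

**4.3. Example C.** Let $d_m=k\ge1$ and $n\ge N$, so that $M=N$. For integer $k$ this is the null model for two-sample spacings-frequencies of step $k$.

**Corollary 4.4.** (i) If $k=1$, then $\bar\Delta^{(r)}\asymp(\log N/\sqrt N)^{r/(r+1)}$, uniformly in $n$.

(ii) For the Dixon statistic $\sum\eta_m^2$, (3.3) holds with $\gamma=\gamma_N$ and $\delta\asymp\log N/\sqrt N$, uniformly in $k$ and $n$.

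## 5. Appendix – Proofs

The inequalities of Berry–Esseen, Bernstein, Marcinkiewicz–Zygmund and Rosenthal, and Esseen's smoothing inequality, are used as in Petrov (1995). We may assume that $\rho$ is small. Then $\delta\le\rho$ is small, $M$ is large and $1/B\le C\delta$.

Call independent r.v.s $U_m$, with values in translates of $B^{-1}\mathbb Z$, a *regular array* if they satisfy (2.1) and (2.2) with the given $B,M$ and with some $c$ in place of $\alpha$. Since $1-|Ee^{i\tau U_m}|^2=E(1-\cos\tau U_m^*)$, regularity is preserved when each law is multiplied by a density lying between $c$ and $C$.

Let $(U_m,V_m)$ be independent pairs with $(U_m)$ regular, and with sums $U,V$. Put

$$\psi_m(t,\tau)=Ee^{itV_m+i\tau U_m},\qquad\Psi=\prod_m\psi_m,\qquad\Gamma=\sum_m(1-|\psi_m|^2).$$

For $z$ in the lattice carrying $U$, Fourier inversion gives the formula of Bartlett (1938):

$$BE[e^{itV};U=z]=\frac1{2\pi}\int_{-\pi B}^{\pi B}e^{-i\tau z}\Psi(t,\tau)\,d\tau. \tag{5.1}$$

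Number the cells so that $1,2,3$ satisfy (2.2). By the inequality $x\le e^{(x^2-1)/2}$ and Parseval's identity, for every $m$ and for $j\le3$,

$$\prod_{l\ne m}|\psi_l|\le Ce^{-\Gamma/2}\sum_{j\le3}|\psi_j|^2,\qquad\int_{-\pi B}^{\pi B}|\psi_j|^2d\tau\le2\pi B\max_xP\{U_j=x\}\le Ce^{\sqrt M}. \tag{5.2}$$

Taking $t=0$ in (5.1) and splitting the integral at $|\tau|=\sqrt M$, we obtain for every regular array

$$BP\{U=z\}\le C. \tag{5.3}$$

We need three lemmas. In the first two the pairs are centred, $v=\operatorname{Var}U$, $s^2=\operatorname{Var}V$, $\kappa=\operatorname{cov}(U,V)$, and

$$|U_m|\le C\delta,\quad|V_m|\le C,\quad c\le v\le C,\quad\delta s\le C,\quad|\kappa|\le C. \tag{5.4}$$

**Lemma A.1.** Under (5.4), $|BP\{U=z\}-\varphi_v(z)|\le C\delta$ and

$$B\sup_y\big|P\{U=z,V\le y\}-P\{U=z\}P\{V\le y\}\big|\le\frac C{1+s}.$$

**Proof.** Choose $c_1$ small and then $c_2$ small in terms of $c_1$. Let $|t|\le c_2$.

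First let $c_1/\delta\le|\tau|\le\pi B$. From $1-\cos a\le2(1-\cos(a+b))+2(1-\cos b)$ we get

$$\Gamma(t,\tau)\ge\tfrac12\Gamma(0,\tau)-t^2s^2\ge c\min(\tau^2,M).$$

Since $EV_m=0$, the Cauchy–Schwarz inequality gives $\sum_m|\partial_t\psi_m|\le s\sqrt\Gamma$. Hence (5.2) yields

$$\int_{c_1/\delta\le|\tau|\le\pi B}|\Psi|\,d\tau\le Ce^{-c/\delta^2},\qquad\int_{c_1/\delta\le|\tau|\le\pi B}|\partial_t\Psi|\,d\tau\le Cse^{-c/\delta^2}. \tag{5.5}$$

For $|\tau|\le c_1/\delta$, Taylor's formula gives $|\Psi(0,\tau)-e^{-v\tau^2/2}|\le C\delta|\tau|^3e^{-c\tau^2}$. With (5.1) and (5.5), this proves the first assertion.

The second assertion follows from (5.3) if $s$ is bounded, so let $s$ be large. Then $Q=\operatorname{Var}(tV+\tau U)\asymp s^2t^2+\tau^2$. For $|\tau|\le c_1/\delta$ all the r.v.s $tV_m+\tau U_m$ are uniformly small. Expanding each $\log\psi_m$ gives

$$\operatorname{Re}\log\Psi\le-Q/4,\qquad\partial_t\log\Psi=-s^2t-\kappa\tau+O(Q).$$

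Since $|e^a-e^b|\le|a-b|\max(|e^a|,|e^b|)$, it follows that

$$\big|\Psi(t,\tau)-e^{-s^2t^2/2}\Psi(0,\tau)\big|\le C|t|e^{-c(s^2t^2+\tau^2)}.$$

By (5.5), the integral of the left side over the remaining $\tau$ is at most $Cs|t|e^{-c/\delta^2}\le C|t|/s$. Apply (5.1) and Esseen's smoothing inequality on $[-c_2,c_2]$. This bounds $B|P\{U=z,V\le y\}-P\{U=z\}\Phi(y/s)|$ by $C/s$. Finally $|\Phi(y/s)-P\{V\le y\}|\le C/s$ by the Berry–Esseen inequality. □

**Lemma A.2.** Under (5.4), for all $y$,

$$|BP\{U=z\}-\varphi_v(z)|\le C\delta e^{-|z|}, \tag{5.6}$$

$$\big|BP\{U=z,V>y\}-\varphi_v(z)P\{V>y\}\big|\le Ce^{-|z|}\Big(\delta P\{V>y\}+Ee^{-|V-y|}+e^{-c/(\delta s)^2}\Big). \tag{5.7}$$

**Proof.** Put $k(a,\theta)=\log Ee^{aU+\theta V}$ and $\theta_1=\min(1,1/(\delta s^2))$. For $|a|\le1$ and $0\le\theta\le\theta_1$, let $P_{a,\theta}$ have density $e^{aU+\theta V-k(a,\theta)}$.

The law of each pair is multiplied by a density between $c$ and $C$. So regularity persists, $k_{aa}\asymp1$ and $k_{\theta\theta}\asymp s^2$. The third derivatives of $k$ are sums of third central moments, whence

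$$|k_{aaa}|\le C\delta,\qquad|k_{aa\theta}|\le C\delta s,\qquad|k_{a\theta\theta}|\le C\delta s^2.$$

Consequently $|k_{a\theta}|\le C$. Also, with errors $O(\delta+\theta)$, the quantities $k_{aa}$, $k_a$ and $k(a,\theta)-k(0,\theta)$ equal $v$, $av$ and $a^2v/2$.

Lemma A.1 therefore applies to the recentred pairs under $P_{a,\theta}$. The means of $V$ under $P_{a,\theta}$ and $P_{0,\theta}$ differ by $O(1)$, and its variances by $O(s)$. By Berry–Esseen, the two distribution functions of $V$ differ by at most $C/(1+s)$.

Take $a=\operatorname{sign}z$. On $\{U=z\}$ we have $dP_{0,\theta}=e^{-|z|+k(a,\theta)-k(0,\theta)}dP_{a,\theta}$. Moreover $e^{-az+a^2v/2}\varphi_v(z-av)=\varphi_v(z)$. Hence

$$|BP_{0,\theta}\{U=z\}-\varphi_v(z)|\le Ce^{-|z|}(\delta+\theta),$$

$$B\sup_y\big|P_{0,\theta}\{U=z,V\le y\}-P_{0,\theta}\{U=z\}P_{0,\theta}\{V\le y\}\big|\le\frac{Ce^{-|z|}}{1+s}.$$

With $\theta=0$ the first bound is (5.6). It implies (5.7) when $s=0$, so assume $s>0$.

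Put $A=e^{k(0,\theta)-\theta y}$ and $w(u)=e^{-\theta(u-y)}I\{u>y\}$. Then

$$P\{U=z,V>y\}=AE_{0,\theta}[w(V);U=z],\qquad P\{V>y\}=AE_{0,\theta}w(V).$$

The function $w$ has total variation at most 2. Under $P_{0,\theta}$, $V$ falls in any unit interval with probability at most $C/(1+s)$, so $\theta E_{0,\theta}w(V)\le C/(1+s)$. Thus the left side of (5.7) is at most

$$Ce^{-|z|}\big(\delta P\{V>y\}+A/(1+s)\big).$$

It remains to choose $\theta$. Let $\mu(\theta)=k_\theta(0,\theta)$. By Berry–Esseen for large $s$, and Chebyshev's inequality otherwise,

$$P_{0,\theta}\{|V-\mu(\theta)|\le C\}\ge c/(1+s).$$

Also $Ee^{-|V-y|}=AE_{0,\theta}e^{-\theta(V-y)-|V-y|}$. For $y\ge0$ there are three cases.

- If $y\le\mu(\theta_1)$, solve $\mu(\theta)=y$. Then $Ee^{-|V-y|}\ge cA/(1+s)$.
- If $y>\mu(\theta_1)$ and $\theta_1=1$, take $\theta=1$. The exponent above equals $-2(V-y)_+$, and the same bound holds.
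- If $y>\mu(\theta_1)$ and $\theta_1<1$, take $\theta=\theta_1$. Then $A\le e^{-c\theta_1^2s^2}=e^{-c/(\delta s)^2}$.

For $y<0$, apply the result to $-V$ to estimate $P\{U=z,V\le y\}$, and subtract from (5.6). This gives (5.7) with $\delta$ in place of $\delta P\{V>y\}$. That suffices, because

$$P\{V>y\}+e^CEe^{-|V-y|}\ge P\{V>-C\}\ge c.\qquad\square$$

**Lemma A.3.** Let $S$ be a sum of independent r.v.s $Q_m$ with $\sum E\min(1,Q_m^{*2})\ge\nu\ge1$, and let $p=P\{S>y\}$. Then

$$Ee^{-|S-y|}\le Cp\sqrt{\log(e/p)/\nu}+Ce^{-c\nu}.$$

**Proof.** We may assume that $\nu$ is large. Esseen's concentration inequality (Petrov (1995), Ch. 2) says that a sum of independent r.v.s $Q_m$ falls in an interval of length 2 with probability at most $C(\sum E\min(1,Q_m^{*2}))^{-1/2}$. So the summands can be grouped into $h\ge c\nu$ blocks, each block sum differing from an independent copy by more than 1 with probability at least $1/2$.

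Generate each block sum by choosing one of two independent copies with a fair coin, and condition on the copies. Except with probability $e^{-h/8}$, the copies differ by more than 1 in $l\ge h/4$ blocks. Condition also on the coins of the other blocks.

We now use the random chain of Lubell (1966). Put the $l$ blocks in uniformly random order, and give the larger value to the first $\iota$ of them, where $\iota\sim Bi(l,1/2)$ is independent of the order. Given the order, $S=t_\iota$ with $t_{j+1}-t_j>1$.

Let $j_0$ be the least $j$ with $t_j>y$, or $l+1$ if there is none. Write $b_j=P\{\iota=j\}$. The conditional probability of $\{S>y\}$ is $q=P\{\iota\ge j_0\}$, and the conditional mean of $e^{-|S-y|}$ is at most

$$e\sum_jb_je^{-|j-j_0|}.$$

If $|j_0-l/2|>l/10$, this is at most $Ce^{-cl}$. Otherwise log-concavity gives $b_j\le(3/2)^{|j-j_0|}b_{j_0}$, so it is at most $Cb_{j_0}$.

In the second case we claim that $b_{j_0}\le Cq\sqrt{\log(e/q)/l}$. This is clear for $j_0\le l/2$. If $j_0=l/2+d$ with $d>0$, then $q\le e^{-2d^2/l}$. Also $b_{j_0+i}\ge cb_{j_0}$ for $0\le i\le l/(d+\sqrt l)$, so $b_{j_0}\le Cq(d+\sqrt l)/l$. This proves the claim.

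The function $q\sqrt{\log(e/q)}$ is increasing and concave on $[0,1]$. Jensen's inequality completes the proof. □

**Proof of Proposition 2.1.** We first record some consequences of (2.3). Put $J=\sum J_m$, $\pi_m=EJ_m$, $\bar x_m=E(X_m\mid J_m=0)$ and $X_m^\circ=X_m-X_m'$. Conditional moments given $J_m=0$ are taken to be zero when $\pi_m=1$. The $X_m^\circ$ are independent and centred, and their sum is $Z^\circ$. We have

$$\Omega:=\sum_mE\big[\max(X_m^2,\delta^2)J_m\big]\le L_2(\delta)+\delta^2\sum_mP\{|W_m|>1\}\le4\rho^2. \tag{5.8}$$

Since $|\bar x_m|\le\delta$ and $(1-\pi_m)\bar x_m=-E[X_mJ_m]$, we have $(1-\pi_m)\bar x_m^2\le\delta E[|X_m|J_m]$. Therefore

$$\delta^2EJ\le\Omega,\qquad\operatorname{Var}Z^\circ\le2\Omega,\qquad\sum_m\bar x_m^2\le2\Omega. \tag{5.9}$$

Further, $v=\sum(1-J_m)\operatorname{Var}(X_m\mid J_m=0)$, and each of these variances is at most $\delta^2$. Hence

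$$Ev=\sum_mEX_m'^2=1-\operatorname{Var}Z^\circ\ge\tfrac12,\qquad v\le2,\qquad|1-v|\le12\rho^2+\delta^2J. \tag{5.10}$$

(i) Let $D(T)=\inf_\gamma D(\gamma,T)$. On $(0,\infty)$ this function is non-increasing and $T^2D(T)$ is non-decreasing, so $D$ is continuous. It tends to zero at infinity. Take $T=\inf\{t>0:D(t)\le\nu\}$.

If $T>0$, then $D(T)=\nu$, and we choose $\gamma_0$ with $D(\gamma_0,T)\le2\nu$.

If $T=0$, choose $\gamma^{(j)}$ with $D(\gamma^{(j)},1/j)\le2\nu$. Were this sequence unbounded, Fatou's lemma would give $\sum P\{\xi_m^*\ne0\}\le2\nu$. But (2.1) at $\tau=\sqrt M$ shows that this sum is at least $\alpha M/2$, while $\nu\le\rho^2M/\alpha$. So the sequence has a limit point $\gamma_0$. It satisfies $D(\gamma_0,t)\le2\nu$ for all $t>0$, and hence for $t=0$.

Let $a_m$ be a median of $Y_m-\gamma_0\xi_m$. The symmetrization inequality gives (2.3), which settles the case $T=0$. If $T>0$, put $b=\sum EX_m'W_m'/Ev$ and $\gamma=\gamma_0+bT/B$. Then (2.4) holds, since $D(\gamma,T)\ge D(T)$.

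(ii) Take $\gamma_0=\gamma_N$ and $T=\sigma_N/\sqrt\nu$, and choose $a_m$ so that $W_m=g_m/T$. Then $\sum EW_m^2=\nu$, which gives (2.3). Since $\min(1,u^2)\ge u^2-u^4$,

$$D(\gamma_N,T)\ge2\nu-8\nu^2\beta_4\ge\nu .$$

As $\sum EX_mW_m=0$, we have $\sum EX_m'W_m'=-E[Z^\circ\sum W_m]$. By (5.8) and (5.9), its square is at most

$$2\nu\big(L_2(\delta)+\delta^2\nu^2\beta_4\big)\le2\delta^{-2}\big(L_2(\delta)+\beta_4\big)\le1/8.$$

So (2.4) holds with $b=0$. □

**Proof of Proposition 2.2.** Put $U_m=X_m'$ and $V_m=W_m'-bX_m'$; if $T=0$, put $V_m=0$. Given $\mathcal F$, these pairs are independent and centred. Moreover $Z=Z^\circ+U$, and $S-TV$ is $\mathcal F$-measurable. We check the hypotheses of Lemma A.2 conditionally.

*Regularity.* Let $G_1=\{\delta^2J\le c_3\}$, where $c_3$ is small and $\rho$ is small in terms of $c_3$. Let $h_m(\tau)$ be the expectation of $1-\cos\tau X_m^*$ over the event that neither copy of cell $m$ is exceptional. Then

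$$1-|Ee^{i\tau X_m}|^2-h_m(\tau)\le\min\big\{4\pi_m,\ \tau^2\big(E[X_m^2J_m]+\pi_mEX_m^2\big)\big\}.$$

Here $\sum\pi_mEX_m^2\le\delta^2EJ+L_2(\delta)$. By (5.8) and (5.9), the right sides sum to at most $C\rho^2\min(\tau^2,\delta^{-2})$.

Also $h_m(\tau)\le2\min(1,\delta^2\tau^2)$. On $G_1$ the exceptional cells therefore contribute at most $2c_3\min(\tau^2,\delta^{-2})$ to $\sum h_m$. For every other cell, $1-|E(e^{i\tau U_m}\mid\mathcal F)|^2\ge h_m(\tau)$. Since $\delta^{-2}\le M/\alpha$, (2.1) holds conditionally with $\alpha/2$.

Among the cells in (2.2), at most $J+2EJ\le\alpha M/2$ are exceptional or have $\pi_m>1/2$. For the rest, conditioning at most doubles the atoms. Thus the conditional array is regular on $G_1$.

*Moments.* By (5.10), $v\ge1/2$ on $G_1$. By (2.3), $\sum EW_m'^2\le4\nu$, and then (2.4) gives $|b|\le5\sqrt\nu$. Hence $|U_m|\le2\delta$, $|V_m|\le3$ and $\sum EV_m^2\le C\nu$. It follows that

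$$s^2=\operatorname{Var}(V\mid\mathcal F)\le\sum_mE(V_m^2\mid J_m=0)\le C\nu+9EJ\le C\rho^2/\delta^2.$$

The conditional covariance is $\kappa=\sum(1-J_m)\kappa_m$, with constants $|\kappa_m|\le6\delta$. By (2.4), $|E\kappa|\le1/2$, and by (5.9), $\operatorname{Var}\kappa\le C\rho^2$. Bernstein's inequality gives

$$P\{|\kappa|>1\}\le2e^{-c/(\rho^2+\delta)}.$$

*Proof of (2.5).* Let $G=G_1\cap\{|\kappa|\le1,|Z^\circ|\le1\}$. On $G$ apply (5.7) conditionally at the point $z-Z^\circ$, and take expectations. The middle term contributes at most $Ee^{-|S-y|/T}$. Lemma A.3 bounds this, because $D(\gamma,T)\ge\nu$. If $T=0$, then $S$ is $\mathcal F$-measurable and (5.6) suffices.

*Proof of (2.6).* On $G_1$, (5.3) gives $BP\{Z=z\mid\mathcal F\}\le C$. To treat $G_1^c$, tilt the original law by $e^J$. The tilted array is regular, so (5.3) gives

$$P(G_1^c)+BP\{Z=z,G_1^c\}\le Ce^{-c_3/\delta^2}Ee^J\le Ce^{-(c_3-8\rho^2)/\delta^2}.$$

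Together with the bound for $\kappa$, this proves (2.6). □

**Proof of Theorems 3.1 and 3.2.** Write $p=P\{S>y\}$ and

$$\Theta(y)=BP\{Z=x_N,S>y\},\qquad I(y)=E[\varphi_v(x_N-Z^\circ);S>y,G].$$

Since $S=\sum Y_m$ when $\zeta_N=n$,

$$P\{R_N>y\}=\Theta(y)/\Theta(-\infty). \tag{5.11}$$

Let $\nu=\delta^{-2r/(r+1)}$. As $L_2^{r/2}\le L_r$, each of $\delta$, $\nu^{-1/2}$, $\rho^r$ and $e^{-c/(\rho^2+\delta)}$ is $O(\varepsilon_r)$. By (5.9),

$$\sum_m(X_m^\circ)^2\le\sum_mX_m^2I\{|X_m|>\delta\}+\delta^2J+8\rho^2.$$

Since $J$ is a sum of independent indicators, $E(\delta^2J)^{r/2}\le C\delta^r(1+EJ)^{r/2}\le C\rho^r$. The Marcinkiewicz–Zygmund inequality and (5.10) now give

$$E|Z^\circ|^r+E|1-v|^{r/2}\le C\varepsilon_r. \tag{5.12}$$

So Proposition 2.2 yields $P(G^c)\le C\varepsilon_r$ and $\Theta(y)=I(y)+O(\varepsilon_r)$. On $G$,

$$\varphi_v(x_N-Z^\circ)=\varphi(x_N)+O\big(|x_NZ^\circ|+(Z^\circ)^2+|1-v|\big), \tag{5.13}$$

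and therefore

$$\Theta(y)=\varphi(x_N)p+O\big(|x_N|\rho+\rho^2+\varepsilon_r\big). \tag{5.14}$$

For $r=2$ we have $\rho^2=\varepsilon_2=\varepsilon$. Theorem 3.1 follows from (5.11) and (5.14) if $\varepsilon\le c$, and is trivial otherwise.

For Theorem 3.2 put $m_j=\int H_j(z)\varphi_v(z-Z^\circ)dz$. Then

$$\sum_jm_jt^j/j!=\exp\{tZ^\circ+(v-1)t^2/2\}.$$

Thus $m_j$ is a homogeneous polynomial of weight $j$, if $Z^\circ$ has weight 1 and $v-1$ has weight 2. Expand the Fourier integral for $\varphi_v(x_N-Z^\circ)$ in these two variables. Its Taylor terms of weight $j$ sum to $\varphi(x_N)H_j(x_N)m_j/j!$. Hence, on $G$,

$$\varphi_v(x_N-Z^\circ)=\varphi(x_N)\int K_r(z)\varphi_v(z-Z^\circ)dz+O\big(|Z^\circ|^r+|1-v|^{r/2}\big). \tag{5.15}$$

This is a truncated form of Mehler's formula.

Multiply the difference in (2.5) by $K_r(z)/B$ and sum over $z$. The Riemann sum differs from the integral in (5.15) by $O(1/B)=O(\delta)$. By (5.12),

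$$\varphi(x_N)E[K_r(Z);S>y,G]=I(y)+O(\varepsilon_r).$$

The conditional moments of $Z-Z^\circ$ are bounded, because $v\le2$ and $|X_m'|\le2\delta$. So

$$E[|K_r(Z)|;G^c]\le CP(G^c)+CE[|Z^\circ|^r;|Z^\circ|>1]\le C\varepsilon_r. \tag{5.16}$$

Thus $\Theta(y)=\varphi(x_N)E[K_r(Z);S>y]+O(\varepsilon_r)$ for all $y\ge-\infty$. At $y=-\infty$, comparison with (5.14) gives $EK_r(Z)\ge1/2$. Now apply (5.11). □

**Proof of Theorem 3.3.** Put $\epsilon=(\delta\ell)^{2/3}$, which is small. Then

$$\nu=\ell/\epsilon^2,\qquad\delta\le\nu\delta^2=\epsilon/\ell,\qquad\delta\le\rho^2\le2\epsilon/\ell .$$

The exponential terms in (2.5) and (2.6) are at most $e^{-c\ell/\epsilon}\le C\epsilon e^{-\ell}$. Considering $p\ge e^{-\ell}$ and $p<e^{-\ell}$ separately gives

$$p\sqrt{\log(e/p)/\nu}\le C\epsilon(p+e^{-\ell}).$$

By (3.2) and (5.9), $\sum E(X_m^\circ)^2e^{|X_m^\circ|/\delta}\le C\rho^2$. Hence $Ee^{uZ^\circ}\le e^{C\rho^2u^2}$ for $|u|\le1/\delta$. Since $\delta\le\rho^2$,

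$$P\{|Z^\circ|>t\}\le2e^{-ct^2/\rho^2},\qquad0\le t\le1.$$

In particular, the right side of (2.6) is at most $C\epsilon e^{-\ell}$.

We also have $P\{J>t\}\le e^{2EJ-t}$. By (5.10), the r.v. $\Lambda=((Z^\circ)^2+|1-v|)I_G$ therefore satisfies $P\{\Lambda>C\rho^2u\}\le Ce^{-u}$ for $u\ge1$. It follows that

$$E[\Lambda;S>y]\le C\rho^2(\ell p+e^{-\ell})\le C\epsilon(p+e^{-\ell}).$$

Proposition 2.2 and (5.13) now give $\Theta(y)=\varphi(0)p+O(\epsilon(p+e^{-\ell}))$, and (5.11) proves (3.3). For the lower tails, change the signs of the kernels and of $\gamma$. □

**Proof of Theorem 3.4.** (i) Constants here may depend on $K$. Let $\nu=\delta^{-2r/(r+1)}$. Since $L_2(\delta)\le\delta^{2/r}=o(\nu\delta^2)$, we have

$$\rho^2\sim\nu\delta^2,\qquad\rho^r\sim\nu^{-1/2},\qquad\delta=o(\rho^r),\qquad\sum_mP\{|X_m|>\delta\}=o(\nu).$$

Put $Y_m=\operatorname{sign}(X_m)I\{\delta/K<|X_m|\le\delta\}$ for $m\le N_1$, and $Y_m=0$ otherwise. By (3.4), $N_1$ can be chosen so that $\nu\le\sum P\{Y_m\ne0\}\le\nu+1$. Then $\gamma=0$ is $\nu$-admissible with $T=0$ and $a_m=0$, and $S=S_N(0)$ is $\mathcal F$-measurable.

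Let $\omega^2=\operatorname{Var}Z^\circ$. We have

$$\operatorname{cov}(Z^\circ,S)=\operatorname{cov}(Z,S)\ge\nu\delta/K,\qquad\operatorname{Var}S\le\nu+1,\qquad\omega^2\le8\rho^2.$$

So $\omega\asymp\rho$, $\operatorname{Var}S\asymp\nu$, and the correlation of $Z^\circ$ and $S$ is bounded below by a positive constant.

The centred sum of the $X_mI\{|X_m|>\delta\}$ has $r$-th moment at most $CL_r(\delta)=o(\rho^r)$. The rest of $Z^\circ$ has independent summands bounded by $2\delta=o(\rho)$. Hence $|Z^\circ/\omega|^r$ is uniformly integrable. It suffices to work along subsequences on which the standardized pair $(Z^\circ,S)$ converges to a normal pair $(N_1',N_2')$ with correlation $\beta>0$. Also $(1-v)/\omega^2\to1$ in every $L^q$, because $\|v-Ev\|_q=O(\delta\rho)$.

By uniform integrability, the left sides of (2.6) and (5.16) are $o(\rho^r)$. Use (2.5) for $T=0$, and (5.15) with $r+1$ in place of $r$. This gives

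$$\Theta(y)-\varphi(0)E[K_r(Z);S>y]=\frac{\varphi(0)H_r(0)}{r!}E[m_r;S>y,G]+o(\rho^r).$$

For $y=ES+u\sqrt{\operatorname{Var}S}$,

$$\omega^{-r}E[m_r;S>y,G]\to E[H_r(N_1');N_2'>u]=\beta^rH_{r-1}(u)\varphi(u),$$

while for $y=-\infty$ the limit is zero. As $r$ is even, $H_r(0)\ne0$. Choosing $u$ with $H_{r-1}(u)\ne0$ gives $\Delta^{(r)}(0)\ge c\rho^r$.

Now let $\gamma\ne0$. By (5.14) and Chebyshev's inequality, the integer r.v. $R_N$ has an atom of mass at least $c\nu^{-1/2}$. Given $\mathcal F$, the event $\{S_N(\gamma)=y\}$ determines $Z$. By (5.6) and (5.16), every jump of $\mathbb W^{(r)}(\cdot\,;\gamma)$ is at most $C/B+o(\rho^r)=o(\nu^{-1/2})$ in absolute value, uniformly in $\gamma$. Hence $\Delta^{(r)}(\gamma)\ge c\nu^{-1/2}$.

(ii) Let $\epsilon=(\delta\ell)^{2/3}$ and let $h$ be an even integer nearest to $N^{2/3}\ell^{-1/3}$. Then $\ell h/N\asymp\sqrt{\ell/h}\asymp\epsilon$. Take $f_m(x)=xI\{m\le h\}$, so that $S_N(0)\sim Bi(h,1/2)$. The ratio

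$$w(i)=\frac{P\{R_N=i\}}{P\{S_N(0)=i\}}=\frac{P\{Bi(N-h,1/2)=N/2-i\}}{P\{Bi(N,1/2)=N/2\}}$$

decreases for $i\ge h/2$. By Stirling's formula, $\log w(h/2)=O(h/N)$ and $\log(w(h/2)/w(i))\asymp(i-h/2)^2/N$.

Put $d=\lceil c_4\sqrt{\ell h}\rceil$ with $c_4$ small, and $j=h/2+d$. For large $\ell$ and small $\epsilon$ we have $w(i)\le1-c\epsilon$ for $i\ge j$, and $w(i)\ge1/2$ for $j\le i\le j+d$. Also $P\{j<S_N(0)\le j+d\}\ge2e^{-\ell}$. Thus $P\{R_N>j\}\ge e^{-\ell}$.

Suppose that (3.3) holds with a factor $\epsilon'\le1/4$ in place of $C(\delta\ell)^{2/3}$. Then for $y\le j$ the two tails have ratio $1+O(\epsilon')$. If $\gamma=0$, the bound on $w$ gives $\epsilon'\ge c\epsilon$.

If $\gamma\ne0$, compare the atoms at $j$. From $j$ onward, successive probabilities of $R_N$ have ratio at most $1-2d/h$, so

$$P\{R_N=j\}\ge c\epsilon P\{R_N\ge j\}.$$

Lemma A.3 applies to $S_N(\gamma)/|\gamma|$ with $\nu=(N-h)/2$ and gives

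$$P\{S_N(\gamma)=j\}\le C\sqrt{\ell/N}\,P\{R_N\ge j\}.$$

Since $\sqrt{\ell/N}\asymp\epsilon\sqrt{h/N}$ and $h/N$ is small, again $\epsilon'\ge c\epsilon$. □

**Proof of Theorem 4.1.** Let $\xi$ be one of the $\xi_m$, with variance $\sigma^2$, and put $x=4\sigma^2\sin^2(t/2)$. In the three models $|Ee^{it\xi}|^2$ equals $e^{-x}$, $(1-x/\omega_m)^{\omega_m}$ and $(1+x/d_m)^{-d_m}$. Each is at most $1/(1+x)$. So for $|t|\le\pi$,

$$1-|Ee^{it\xi}|^2\ge\tfrac15\min(\sigma^2t^2,1)\ge\tfrac15\sigma^2\min(t^2,\bar\sigma^{-2}).$$

Summing over the cells gives (2.1).

If $B\le e^{\sqrt M}$, all $N\ge M$ cells satisfy (2.2). Otherwise $N\le e^{\sqrt M}$, and at least $M/2$ cells have $\sigma^2\ge B^2/(2N)$. A log-concave law on the integers has atoms at most $1/\sigma$ (Bobkov et al. (2022)), so these cells satisfy (2.2).

Let $k(u)=\log Ee^{u(\xi-E\xi)}$. In models A and B, $k''(u)\le\sigma^2e^{|u|}$. In model C, $k''(u)=\sigma^2e^u(1-\varrho(e^u-1))^{-2}$, where $\varrho=\upsilon/(1-\upsilon)\le\sigma$. Thus $k''\le3\sigma^2$ for $|u|\le1/(4\bar\sigma)$. Since $E(\xi-E\xi)^2e^{u(\xi-E\xi)}=(k''+k'^2)e^k$,

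$$E(\xi-E\xi)^2e^{|\xi-E\xi|/(4\bar\sigma)}\le9\sigma^2. \tag{5.17}$$

For $\delta\ge\delta_M$ the left side of (3.2), and hence $L_2(\delta)$, is therefore at most $9M^{-2}$. By Rosenthal's inequality, $L_r(\delta)\le CM^{-2}$. Now apply Theorems 3.2 and 3.3 and Proposition 2.1. □

**Proof of Corollaries 4.1–4.4.** The exact orders follow from Theorems 3.2 and 3.4(i) once (3.4) is checked.

In Corollary 4.1 let $\lambda=n/N$ and $\delta=K_0\log N/(\sqrt N\log\log N)$. We have $P\{\xi_1\ge j\}=e^{-(1+o(1))j\log j}$. Hence

$$L_r(\delta)\le N^{r/2}E[|X_1|^r;|X_1|>\delta]=N^{-K_0\sqrt\lambda+o(1)},\qquad NP\{|X_1|>\delta/K\}=N^{1-K_0\sqrt\lambda/K+o(1)}.$$

Choose $K_0$ large and then $K$ large.

In Corollary 4.3 the proof of Theorem 4.1 applies with $M=B^2$, also for unequal $\upsilon_m$. For $\delta=1/B$ we have $|X_m|\le\delta$, so $L_r(\delta)=0$ and (3.2) holds. Moreover $\sum P\{|X_m|>\delta/3\}\ge B^2$.

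In Corollary 4.4(i) take $\delta=\delta_M$. For the geometric law with mean $\varrho\ge1$, $P\{\xi_1\ge j\}\ge e^{-j/\varrho}$. So $NP\{|X_1|>\delta/K\}\ge cN^{1-C/K}$, and (3.4) holds for large $K$.

For the Dixon statistic, $\sigma\ge1$ and

$$g_1=(\xi_1-E\xi_1)^2-\sigma^2-(1+2\varrho)(\xi_1-E\xi_1),\qquad Eg_1^2=2\sigma^4(1+1/k).$$

By (5.17), $Eg_1^4\le C\sigma^8$. Thus $\beta_4\le C/N$, and Theorem 4.1 applies.

In Corollary 4.2, $M\asymp\sigma_N^2\asymp N$ and $\beta_4\le C/N$. So (3.3) holds with $S_N(\gamma_N)=N+\sum g_m$ and $\delta\asymp\log N/\sqrt N$. If $\xi_1=\lceil C\sqrt u\,N^{1/4}\rceil$, then $g_1>(u+2)\sigma_N$. By Chebyshev's inequality, the other $g_m$ sum to at least $-2\sigma_N$ with probability at least $3/4$. Hence $P\{\sum g_m>u\sigma_N\}\ge e^{-\ell}$ with $\ell=C\sqrt u\,N^{1/4}\log N$. Substituting this $\ell$ in (3.3) completes the proof. □
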